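\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\l{\lambda}
\def\z{\zeta}
\def\p{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Matrix extensions of multidimensional dispersionless hierarchies as a general local form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write every finite truncation of the $(N+2)$-dimensional dispersionless hierarchy, with Bogdanov's matrix extension, as a closed system for $N+1$ scalar potentials and one matrix potential. An involutive nondegenerate linear pencil of covariant vector fields, smooth or analytic, can be brought to this form if and only if its splitting type is dominated by the type of the truncation. In particular, one chain of times describes all such pencils. The first flows describe all half-flat almost Grassmannian structures of type $(2,N)$ and all instantons on them, which gives the geometric interpretation that was missing for $N>2$. We solve the analytic Cauchy problem for every truncation, and show that the dressing scheme and the curved Penrose formula give all local holomorphic solutions.
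\end{abstract}

\section{Introduction}
Many dispersionless integrable systems, together with gauge fields on their background, are represented by families of operators
\begin{equation}
\nabla_a=X_a+A_a-\l B_a,\qquad X_a=U_a-\l V_a+f_a(\l)\p_\l,\qquad 1\leqslant a\leqslant d.
\label{Lax}
\end{equation}
Here $U_a$, $V_a$ are vector fields on a manifold $M$ of dimension $N+d$. The $f_a$ are polynomials in $\l$ of degree at most three whose coefficients are functions on $M$. The functions $A_a$, $B_a$ on $M$ take values in the Lie algebra of a matrix Lie group $G$, which may be trivial. The bound on the degree says that $\l^{-1}\nabla_a$ is regular at $\l=\infty$.

We call (\ref{Lax}) a \emph{Lax system} if it has two properties.
\begin{itemize}
\item It is involutive: each $[\nabla_a,\nabla_b]$ is a combination of the operators (\ref{Lax}) with scalar coefficients.
\item It is nondegenerate: at each point the $d$ vectors $\mu U_a-\nu V_a$ are linearly independent for all complex $(\mu,\nu)\neq0$.
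\end{itemize}
Lax systems are \emph{equivalent} if they are related by a diffeomorphism, a gauge transformation, a M\"obius transformation of $\l$ depending on the point of $M$, and a change of basis of the operators. All statements are local in $M$. The word `regular' means real smooth, real analytic or holomorphic, with one choice kept throughout. We put $\z=1/\l$, and $O(\l^r)$ denotes $\l^r$ times a function regular near $\z=0$.

At a point $o\in M$ the vectors $U_a-\l V_a$ span the \emph{$\alpha$-planes} $\Pi_\l\subset T_oM$. The quotients $T_oM/\Pi_\l$ form a bundle $\mathcal O(m_1)\oplus\dots\oplus\mathcal O(m_N)$ over the projective line, with
\[
m_1\geqslant\dots\geqslant m_N\geqslant0,\qquad m_1+\dots+m_N=d.
\]
The partition $m$ is the \emph{splitting type} at $o$. It is invariant under equivalence and may vary with the point. For another such partition $n$ we write $m\preceq n$ if $m_1+\dots+m_q\leqslant n_1+\dots+n_q$ for all $q$ (the dominance order). Holomorphic Lax systems arise on families of rational curves in $(N+1)$-dimensional twistor spaces, where $m$ is the type of the normal bundle; see \cite{Pan}.

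The general $(N+2)$-dimensional dispersionless hierarchy was introduced in \cite{BDM07,LVB09}. Bogdanov \cite{LVB21} constructed its matrix extension, a dressing scheme for it, and an analogue of the Penrose formula. These constructions produce Lax systems, and one may ask which Lax systems they produce.

Several cases with $N\leqslant2$ are known. Dunajski, Ferapontov and Kruglikov \cite{DFK15} showed that the first flows give all Einstein--Weyl structures ($N=1$, $d=2$) and all self-dual conformal structures ($N=2$, $d=2$). Gauge fields on these two backgrounds were treated in \cite{LVB17,LVB19}. Ferapontov and Kruglikov \cite{FK25} described generic involutive scroll structures of splitting types $(2,1)$ and $(2,2)$, without gauge fields, by another version of the $N=2$ hierarchy. For $N>2$, the paper \cite{LVB21} leaves open the geometric meaning of the basic equations (outside the hyper-K\"ahler reduction \cite{Tak89}) and of their matrix extension.

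Here we answer the question for all $N$, $d$ and $G$. Keep the times $t^k_0,\dots,t^k_{n_k}$ in the $k$-th chain of the hierarchy. Our main result, Theorem \ref{main}, states that \emph{this truncation of the extended hierarchy describes exactly the Lax systems of splitting type $m\preceq n$}. No genericity or analyticity is assumed. The case $n=(1,\dots,1)$ settles the question left in \cite{LVB21}, and the case $n=(d,0,\dots,0)$ covers all Lax systems. Theorem \ref{cauchy} parametrises the analytic solutions by $d(N+1+\dim G)$ free functions of $N+1$ variables. We also prove that the dressing scheme and the Penrose formula of \cite{LVB21} are complete.

The idea of using Taylor coefficients of first integrals as coordinates comes from \cite{Tak89,DM00,DFK15}. The dominance order is known to govern degenerations of matrix pencils \cite{Pok}. Instantons on Grassmann manifolds were constructed from prepotentials in \cite{ACD}. The two completeness statements are coordinate versions of twistor arguments going back to \cite{Pen76,Ward77,Hit80}.

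\section{Basic hierarchy}
Fix a partition $n=(n_1\geqslant\dots\geqslant n_N\geqslant0)$ of $d$. The independent variables are the $N+d$ times $t^k_i$, $1\leqslant k\leqslant N$, $0\leqslant i\leqslant n_k$. We write $x^k=t^k_0$ and $\p^k_i=\p/\p t^k_i$. Let $a$ run over the $d$ pairs $(k,i)$ with $0\leqslant i<n_k$, and put
\[
t_a=t^k_i,\qquad \p_a=\p^k_i,\qquad |a|=i,\qquad a^\pm=(k,i\pm1).
\]
The index $p$ runs from $0$ to $N$. Introduce
\begin{gather*}
T^0=\l,\qquad T^k=\sum_{i=0}^{n_k}t^k_i\l^i,\qquad
D_0=-\sum_{k=1}^N\sum_{i=1}^{n_k}i\,t^k_i\,\p^k_{i-1},\qquad D_k=\p^k_0,\\
Y_a=\p_{a^+}-\l\p_a,\qquad Z_0=\p_\l+D_0,\qquad Z_k=D_k.
\end{gather*}
Then $Y_aT^p=0$ and $Z_qT^p=\delta^p_q$. The only nonzero commutators among the $Y_a$ and $Z_p$ are
\[
[Z_0,Y_a]=|a|\,Y_{a^-}.
\]

To functions $u_0,\dots,u_N$ of the times we assign the vector fields
\begin{equation}
X_a=Y_a+\sum_{p}(\p_au_p)Z_p
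\label{X}
\end{equation}
and the second order linear operators
\begin{equation}
Q_{ab}=\p_{a^+}\p_b-\p_{b^+}\p_a+\sum_p\bigl((\p_au_p)\p_b-(\p_bu_p)\p_a\bigr)D_p.
\label{Q}
\end{equation}
The fields $X_a$, $Z_p$ form a frame on the $(t,\l)$-space, with coefficients polynomial in $\l$ and determinant $\pm1$. From (\ref{X}),
\[
[X_a,X_b]=\sum_p(X_a\p_bu_p-X_b\p_au_p)Z_p+|b|(\p_au_0)Y_{b^-}-|a|(\p_bu_0)Y_{a^-}.
\]
The terms with $\l$ cancel in the sum. We express $Y_{a^-}$, $Y_{b^-}$ by (\ref{X}) and use $D_0\p_b-|b|\p_{b^-}=\p_bD_0$, which gives
\begin{equation}
[X_a,X_b]=|b|(\p_au_0)X_{b^-}-|a|(\p_bu_0)X_{a^-}+\sum_p(Q_{ab}u_p)Z_p.
\label{comm0}
\end{equation}
Thus the fields (\ref{X}) are involutive exactly when
\begin{equation}
Q_{ab}u_p=0\qquad\text{for all }a,b,p.
\label{basic}
\end{equation}

We will often use the following consequence of the definitions. If
\begin{equation}
\Psi^p=T^p+u_p\l^{-1}+O(\l^{-2}),
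\label{Psi}
\end{equation}
then $X_aT^p=\p_au_p$ cancels the leading term of $X_a(u_p\l^{-1})$, and so
\begin{equation}
X_a\Psi^p=O(\l^{-1}),\qquad Z_q\Psi^p=\delta^p_q+O(\l^{-1}).
\label{key}
\end{equation}

\begin{prop}
\label{wave}
For a solution of (\ref{basic}), the fields (\ref{X}) form a Lax system near $t=0$. Near $t=0$, $\l=\infty$ the equations $X_a\Psi^p=0$ have solutions (wave functions) of the form (\ref{Psi}), equal to $T^p+u_p\l^{-1}$ on the subspace $\Sigma_\infty=\{t_a=0\text{ for all }a\}$.
\end{prop}
\begin{proof}
The fields $V_a=\p_a$ are independent. At $t=0$ we have $D_0=0$, so the components of $X_a$ along the $\p^k_i$ with $i\geqslant1$ form a unitriangular matrix for every finite $\l$. The pencil is therefore nondegenerate at $t=0$, and hence nearby.

The fields $\z X_a$ are regular at $\z=0$ and equal $-\p_a$ there. So they are transverse to $\Sigma_\infty\times\{\z\text{-axis}\}$ and tangent to the hypersurface $\z=0$. Put $\psi^p=T^p+u_p\l^{-1}$. By the Frobenius theorem there are regular first integrals $z^0$, $z^k$ equal to $1/\psi^0$, $\psi^k/(\psi^0)^{n_k}$ on $\Sigma_\infty$, and $z^0/\z$ is regular and nonzero. Define $\Psi^0=1/z^0$ and $\Psi^k=z^k(\Psi^0)^{n_k}$.

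The difference $\Delta=\Psi^p-\psi^p$ has a pole of finite order and vanishes on $\Sigma_\infty$. By (\ref{key}), $X_a\Delta=O(\l^{-1})$. Suppose $\Delta=c\l^r+O(\l^{r-1})$ with $r\geqslant-1$. The coefficient of $\l^{r+1}$ in $X_a\Delta$ gives $\p_ac=0$ for all $a$. Since $c$ vanishes on $\Sigma_\infty$, it is zero. Descending in $r$, we get $\Delta=O(\l^{-2})$.
\end{proof}

For $n=(1,\dots,1)$ the index $a$ reduces to $k$, and $\p_k=\p/\p x^k$. Put $v_k=u_k-t^k_1u_0$ and $\hat v=\sum_kv_k\p_k$. Then
\begin{gather*}
X_k=\p^k_1-\l\p_k+(\p_k\hat v)+(\p_ku_0)\p_\l,\\
Q_{kq}=\bigl(\p^k_1+(\p_k\hat v)\bigr)\p_q-\bigl(\p^q_1+(\p_q\hat v)\bigr)\p_k,
\end{gather*}
and (\ref{basic}) becomes the system of first flows of \cite{LVB09,LVB21},
\begin{equation}
\p^k_1\p_q\hat v-\p^q_1\p_k\hat v+[\p_k\hat v,\p_q\hat v]=(\p_ku_0)\p_q-(\p_qu_0)\p_k,\qquad Q_{kq}u_0=0.
\label{first}
\end{equation}

\subsection*{Generating relation}
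The hierarchy of \cite{BDM07,LVB09} is defined in terms of series expanded in $\Psi^0$. After truncation they read
\begin{equation}
\Psi^0=\l+O(\l^{-1}),\qquad \Psi^k=\sum_{i=0}^{n_k}\tau^k_i(\Psi^0)^i+O(\l^{-1}).
\label{BDM}
\end{equation}
The Lax--Sato equations in the times $\tau$ are equivalent to the generating relation
\begin{equation}
(\Omega_0)_-=0,\qquad \Omega_0=J_0^{-1}\d\Psi^0\wedge\dots\wedge\d\Psi^N,\qquad
J_0=\frac{\p(\Psi^0,\dots,\Psi^N)}{\p(\l,\tau^1_0,\dots,\tau^N_0)},
\label{gen0}
\end{equation}
where $(\cdots)_-$ keeps the negative powers of $\l$.

Re-expansion turns (\ref{BDM}) into (\ref{Psi}) and back. The two sets of times are related by
\[
t^k_i=\tau^k_i+\sum_{j\geqslant i+2}c_{ij}\tau^k_j,
\]
where the $c_{ij}$ are polynomials in the coefficients of $\Psi^0$. This is a change of coordinates near the origin, and it is the identity if $n_1\leqslant1$. The advantage of the times $t$ is that the equations close on $N+1$ functions for every $n$.

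\begin{prop}
\label{generating}
Series (\ref{Psi}) satisfy (\ref{gen0}) if and only if $X_a\Psi^p=0$ for all $a,p$. In this case (\ref{basic}) holds and $\Omega_0(Z_0,\dots,Z_N)=1$.
\end{prop}
\begin{proof}
Computing $\d\Psi^k$ modulo $\d\Psi^0$ in (\ref{BDM}), we find $J_0=1+O(\l^{-1})$. By (\ref{key}), $\kappa=\Omega_0(Z_0,\dots,Z_N)=1+O(\l^{-1})$.

Suppose that $\Omega_0$ is polynomial in $\l$. Replace one argument $Z_q$ in $\kappa$ by $X_a$. The result is a polynomial, and it is $O(\l^{-1})$ by (\ref{key}), so it vanishes. Since the matrix $Z_q\Psi^p$ is invertible, Cramer's rule gives $X_a\Psi^p=0$.

Conversely, let $X_a\Psi^p=0$. Then $\Omega_0=\kappa\Omega'$, where $\Omega'$ is the $(N+1)$-form that is annihilated by the $X_a$ and equals $1$ on $Z_0,\dots,Z_N$. This form is polynomial in $\l$, because the frame $X_a,Z_p$ has determinant $\pm1$. Evaluating on $\p_\l,\p/\p\tau^1_0,\dots,\p/\p\tau^N_0$, we see that $\kappa^{-1}$ is a polynomial. Hence $\kappa=1$ and $\Omega_0=\Omega'$.

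Finally, (\ref{comm0}) applied to the $\Psi^p$ gives (\ref{basic}).
\end{proof}
By Propositions \ref{wave} and \ref{generating}, system (\ref{basic}) is a closed form of the truncated hierarchy.

\section{Matrix extension}
Let $\phi$ be a function of the times with values in the Lie algebra of $G$, and put
\begin{equation}
\nabla_a=\p_{a^+}-\l\p_a+\sum_p(\p_au_p)Z_p+\p_a\phi.
\label{nabla}
\end{equation}
The calculation that led to (\ref{comm0}) now gives
\begin{equation}
\begin{split}
[\nabla_a,\nabla_b]={}&|b|(\p_au_0)\nabla_{b^-}-|a|(\p_bu_0)\nabla_{a^-}\\
&+\sum_p(Q_{ab}u_p)Z_p+Q_{ab}\phi+[\p_a\phi,\p_b\phi].
\end{split}
\label{comm}
\end{equation}
So the operators (\ref{nabla}) form a Lax system near $t=0$ exactly when $w=(u_0,\dots,u_N,\phi)$ satisfies
\begin{equation}
Q_{ab}u_p=0,\qquad Q_{ab}\phi+[\p_a\phi,\p_b\phi]=0.
\label{master}
\end{equation}
We call (\ref{nabla}), (\ref{master}) the \emph{local form of type $n$}. Adding constants to $w$ does not change the operators, so we may assume $w(0)=0$ when convenient.

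\begin{prop}
\label{matrixwave}
For a solution of (\ref{master}), the equations $\nabla_a\Phi=0$ have a $G$-valued solution
\begin{equation}
\Phi=1+\phi\l^{-1}+O(\l^{-2})
\label{Phi}
\end{equation}
equal to $\exp(\phi/\l)$ on $\Sigma_\infty$. On the background (\ref{gen0}), a series (\ref{Phi}) satisfies the generating relation of the matrix extension \cite{LVB21},
\[
(\Omega_0\wedge\d\Phi\cdot\Phi^{-1})_-=0,
\]
if and only if $\nabla_a\Phi=0$, and then (\ref{master}) holds.
\end{prop}
\begin{proof}
The operators $\z\nabla_a$ are regular at $\z=0$ and involutive, so there is a regular $G$-valued solution with the given values on $\Sigma_\infty$. The difference $\Delta=\Phi-1-\phi\l^{-1}$ is $O(\l^{-2})$ on $\Sigma_\infty$, and $\nabla_a\Delta=O(\l^{-1})$. The descent used in Proposition \ref{wave} gives $\Delta=O(\l^{-2})$.

By Proposition \ref{generating}, the only components of $\Omega_0\wedge\d\Phi\cdot\Phi^{-1}$ in the frame $X_a,Z_p$ that can be nonzero are its values on $Z_0,\dots,Z_N,X_a$. These are $(X_a\Phi)\Phi^{-1}=-\p_a\phi+O(\l^{-1})$, and they are polynomial exactly when $\nabla_a\Phi=0$. The last claim follows by applying (\ref{comm}) to $\Phi$.
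\end{proof}

\subsection*{General local form}
Take a Lax system (\ref{Lax}) and a point $o$ of splitting type $m$. By Kronecker's classification of pencils \cite[Ch.~XII]{Gant}, nondegeneracy gives a basis $e_{j,i}$, $0\leqslant i\leqslant m_j$, of $T_oM$ in which the pencil, after a constant change of the index $a$, consists of the vectors
\begin{equation}
e_{j,i+1}-\l e_{j,i},\qquad 0\leqslant i<m_j.
\label{Kron}
\end{equation}
The annihilator of $\Pi_\l$ has the frame $\eta^j=\sum_i\z^{m_j-i}e^{j,i}$, where $e^{j,i}$ is the dual basis. Evaluation of the $\eta^j$ identifies $T_oM$ with the space $S_m$ of columns $s=(s_1,\dots,s_N)$ of polynomials in $\z$ with $\deg s_j\leqslant m_j$.

Call a frame $\omega^1(\z),\dots,\omega^N(\z)$ of the annihilator near $\z=0$ \emph{$n$-adapted} if the Taylor coefficients of $\omega^k$ of orders $0,\dots,n_k$, taken for all $k$, form a basis of $T_o^*M$.

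\begin{prop}
\label{adapted}
An $n$-adapted frame exists if and only if $m\preceq n$.
\end{prop}
\begin{proof}
Any frame is $\omega^k=\sum_jh_{kj}(\z)\eta^j$ with $h(0)$ invertible. It is $n$-adapted exactly when the map
\begin{equation}
s\mapsto\bigl((hs)_k\bmod\z^{n_k+1}\bigr)_{k=1}^N
\label{jet}
\end{equation}
is injective on $S_m$.

Suppose it is injective. The map preserves divisibility by $\z^{r+1}$, so
\[
\sum_j\max(m_j-r,0)\leqslant\sum_k\max(n_k-r,0),\qquad r\geqslant0.
\]
Taking $r=n_q$, we obtain
\[
m_1+\dots+m_q\leqslant qr+\sum_j\max(m_j-r,0)\leqslant n_1+\dots+n_q.
\]

Now let $m\preceq n$. Call $(j,i)$ a \emph{surplus cell} of row $j$ if $n_j<i\leqslant m_j$, and $(k,l)$ a \emph{deficit cell} of row $k$ if $m_k<l\leqslant n_k$. There are equally many cells of the two kinds, and no row contains both. Number each list in lexicographic order, and pair the cells with equal numbers. The number of $(j,i)$ has the form $i+c_j$, and that of $(k,l)$ has the form $l+c'_k$.

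By dominance, the first $q$ rows contain at least as many deficit cells as surplus cells. So if $(k,l)$ is paired with $(j,i)$, then $k<j$, and $l>m_k\geqslant m_j\geqslant i$. Put $h_{kj}=\z^{c_j-c'_k}=\z^{l-i}$ whenever rows $k$ and $j$ contain such a pair. Put $h_{kk}=1$, and let the other entries vanish. Then $h(0)=1$.

Let $s$ lie in the kernel of (\ref{jet}). In a row $j$ without deficit cells we have $(hs)_j=s_j$, so $s_j$ contains only the monomials $\z^i$ of surplus cells $(j,i)$. For a deficit cell $(k,l)$, the coefficient of $\z^l$ in $(hs)_k$ is then exactly the coefficient of $s$ at the paired surplus cell. Hence all these coefficients vanish, and $s_j=0$ in the rows without deficit cells. In the remaining rows $(hs)_k=s_k$ and $\deg s_k<n_k$, so $s_k=0$.
\end{proof}

\begin{theorem}
\label{main}
A smooth, real analytic or holomorphic Lax system is equivalent near a point $o$ to a local form (\ref{nabla}), (\ref{master}) of type $n$, with $o$ as the origin, if and only if its splitting type at $o$ satisfies $m\preceq n$. In particular, every Lax system has a local form of its own splitting type and a local form of type $(d,0,\dots,0)$.
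\end{theorem}
\begin{proof}
\emph{Necessity.} Take a local form with $w(0)=0$. The wave functions of Proposition \ref{wave} satisfy $\Psi^k=0$ at $t=0$ for all $\l$ and $k\geqslant1$. Hence the covectors
\[
\omega^k=\z^{n_k}\,\d_M\Psi^k\big|_{t=0}=\sum_{i=0}^{n_k}\z^{n_k-i}\,\d t^k_i+O(\z^{n_k+1})
\]
annihilate $\Pi_\l$. They form an $n$-adapted frame, and $m\preceq n$ by Proposition \ref{adapted}.

\emph{Sufficiency.} We construct the spectral parameter, the times and the gauge, and then identify the operators.

1. Near the point $(o,\z=0)$ the fields $\z X_a$ span a regular involutive distribution that does not contain $\p_\z$. It has independent first integrals $z^0,\dots,z^N$, and they map the fibre over $o$ to an immersed curve. Straightening this curve, we may assume
\begin{equation}
z^0(o,\z)=\z,\qquad z^k(o,\z)=0\quad(k\geqslant1).
\label{straight}
\end{equation}
Then $\omega^k=\d_Mz^k(o,\z)$ is a frame of the annihilator of $\Pi_\l$. The substitution $z^k\to\sum_jh_{kj}(z^0)z^j$ preserves (\ref{straight}) and multiplies this frame by $h(\z)$. By Proposition \ref{adapted} we may assume that the frame is $n$-adapted.

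2. The hypersurface $z^0=0$ is a graph $\z=\z_0$ over $M$. Expand
\[
z^0=c_1(\z-\z_0)+c_2(\z-\z_0)^2+\dots
\]
and take
\[
\frac{c_1(\z-\z_0)}{1-(c_2/c_1)(\z-\z_0)}
\]
as the new $\z$. This M\"obius transformation is the identity over $o$. It does not change the $\omega^k$, since $\p_\z z^k=0$ over $o$. Now $z^0=\z+O(\z^3)$.

3. Put $\Psi^0=1/z^0$ and $\Psi^k=z^k(\Psi^0)^{n_k}$. Their expansions have the form (\ref{Psi}), and this \emph{defines} functions $t^k_i$ and $u_p$ on $M$. By (\ref{straight}), $t(o)=0$ and $\d_M\Psi^k=\l^{n_k}\omega^k$ at $o$. Thus the $\d t^k_i$ at $o$ are the Taylor coefficients of an $n$-adapted frame, and the $t^k_i$ are local coordinates.

4. By involutivity there is a regular $G$-valued solution of $\nabla_a\Phi=0$ near $(o,\z=0)$. The gauge transformation $\Phi\to(\Phi|_{\z=0})^{-1}\Phi$ brings it to the form (\ref{Phi}), and this defines $\phi$.

5. The operators still have the form (\ref{Lax}). The equation $X_a\Psi^0=0$ reads
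\[
f_a\,\bigl(1+O(\l^{-2})\bigr)=V_au_0+O(\l^{-1}).
\]
Since $f_a$ is a polynomial, $f_a=V_au_0$. The coefficient of $\l^{n_k+1}$ in $X_a\Psi^k=0$ gives $V_at^k_{n_k}=0$ for every $k$. So the $d$ independent fields $V_a$ span the same distribution as the $\p_a$. After a change of basis independent of $\l$ we have $V_a=\p_a$ and $f_a=\p_au_0$.

The difference between $X_a$ and the field (\ref{X}) is now a vector field $W_a$ on $M$, independent of $\l$. By (\ref{key}), $W_a\Psi^k=O(\l^{-1})$. This means that $W_at^k_i=0$ for all $k,i$, so $W_a=0$. Finally,
\[
A_a-\l B_a=-(X_a\Phi)\Phi^{-1}=\p_a\phi+O(\l^{-1}),
\]
whence $A_a=\p_a\phi$ and $B_a=0$. The operators have the form (\ref{nabla}), and involutivity gives (\ref{master}).
\end{proof}
If $f_a=0$, one can take $z^0=\z$ in step 1. So the reduction $u_0=0$ is a general local form of Lax systems without derivatives in the spectral parameter.

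\subsection*{Geometric interpretation}
Consider a field of nondegenerate pencils $U_a-\l V_a$ on $M$. The annihilators of its $\alpha$-planes sweep out a rational normal scroll in each projectivised cotangent space. An \emph{$\alpha$-manifold} is a submanifold whose tangent spaces are $\alpha$-planes. We call the field \emph{half-flat} if every $\alpha$-plane is tangent to an $\alpha$-manifold. For $N=2$ these are the involutive scroll structures of \cite{FK25}.

\begin{prop}
\label{lift}
Suppose that $m_2\geqslant1$ at $o$. The field of pencils is half-flat near $o$ if and only if there are polynomials $f_a$ of degree at most three for which the fields $X_a$ in (\ref{Lax}) are involutive. These polynomials are unique.
\end{prop}
\begin{proof}
If the $X_a$ are involutive, their leaves project to $\alpha$-manifolds. Conversely, along an $\alpha$-manifold $\l$ is a function. Put $f_a=(U_a-\l V_a)\l$. The commutators of tangent fields are tangent, so
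\begin{equation}
[U_a-\l V_a,U_b-\l V_b]\equiv f_aV_b-f_bV_a\pmod{\Pi_\l},
\label{f}
\end{equation}
where the commutator on the left is taken at fixed $\l$.

By (\ref{Kron}), for every complex $\l$ the rank of the $V_a$ modulo $\Pi_\l$ is the number of nonzero $m_j$. It is at least two near $o$, so the linear system (\ref{f}) for the $f_a$ has full column rank. Its solvability is expressed by the vanishing of polynomials in $\l$, and so extends from real to complex $\l$. The unique solution is therefore rational in $\l$ and has no finite poles. The same argument for the pencil $\z U_a-V_a$ shows that $\z^3f_a$ is regular at $\z=0$. Hence $f_a$ is a polynomial of degree at most three. Its coefficients are regular on $M$, by interpolation at four values of $\l$.

The lift of every $\alpha$-manifold is tangent to the resulting fields $X_a$. Their span thus has an integral manifold through every point, and is involutive.
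\end{proof}

So Theorem \ref{main} applies to all these half-flat structures, for every $N\geqslant2$.

The type $m=(1,\dots,1)$ is that of an \emph{almost Grassmannian structure} of type $(2,N)$. This is an isomorphism $TM\cong E\otimes F$ with bundles of ranks $2$ and $N$, and its $\alpha$-planes are $e\otimes F$. For $N=2$ it is a conformal structure, and half-flatness is self-duality. For $N\geqslant3$ half-flatness is equivalent to the existence of a compatible torsion-free connection. This class includes para-quaternionic manifolds and the complexifications of quaternionic manifolds \cite{BE91,Zad}. An \emph{instanton} is a $G$-connection whose curvature vanishes on all $\alpha$-planes.

\begin{prop}
\label{grass}
Let $N\geqslant2$. For every half-flat almost Grassmannian structure of type $(2,N)$ and every instanton $\mathcal A$ on it, there are local coordinates and a gauge in which the $\alpha$-planes and the connection are
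\begin{equation}
\d x^j-\sum_k(\p_kv_j)\,\d t^k_1+\l\,\d t^j_1=0\quad(1\leqslant j\leqslant N),\qquad
\mathcal A=\sum_k(\p_k\phi)\,\d t^k_1.
\label{Grass}
\end{equation}
Here $\hat v$, $u_0$ satisfy (\ref{first}), and $Q_{kq}\phi+[\p_k\phi,\p_q\phi]=0$. Conversely, every solution of these equations defines by (\ref{Grass}) a half-flat structure with an instanton.
\end{prop}
\begin{proof}
For this splitting type the fields $U_a,V_a$ form a frame on $M$. So the matrix terms in (\ref{Lax}) are the components of a unique connection, $A_a-\l B_a=\mathcal A(U_a-\l V_a)$. If $\mathcal F$ is its curvature, then
\[
[\nabla_a,\nabla_b]=\nabla_{[X_a,X_b]}+\mathcal F(U_a-\l V_a,U_b-\l V_b).
\]
By Proposition \ref{lift}, half-flat structures with instantons are therefore the same as Lax systems of type $(1,\dots,1)$. Apply Theorem \ref{main} with $n=(1,\dots,1)$, and read off (\ref{Grass}) from (\ref{nabla}).
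\end{proof}
This identifies the equations of \cite{LVB21} for all $N$. For $N=2$ it reduces to the results of \cite{DFK15,LVB17}.

For $N\geqslant3$ the second equation in (\ref{first}) is redundant. Indeed, the first one gives $[X_k,X_q]=(Q_{kq}u_0)\p_\l$. The Jacobi identity then gives
\[
(Q_{kq}u_0)\p_l+(Q_{ql}u_0)\p_k+(Q_{lk}u_0)\p_q=0,
\]
and we may take $k,q,l$ distinct.

The same structures also have a local form of type $(N,0,\dots,0)$. For example, let $N=2$ and $(t^1_0,t^1_1,t^1_2,x^2)=(x,y,t,z)$. System (\ref{master}) contains a single operator,
\begin{gather*}
Q=\p_y^2-\p_t\p_x+\sum_{p=0}^2\bigl((\p_xu_p)\p_y-(\p_yu_p)\p_x\bigr)D_p,\\
D_0=-y\p_x-2t\p_y,\qquad D_1=\p_x,\qquad D_2=\p_z.
\end{gather*}
The fields $U_a,V_a$ are independent exactly where $\p_xu_2\neq0$. There the system describes self-dual conformal structures and instantons. It remains regular on the set $\p_xu_2=0$, where the splitting type jumps to $(2,0)$ and the conformal structure degenerates. Jumps of this kind are studied in \cite{DGT}.

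\subsection*{Cauchy problem}
For $d\geqslant3$ system (\ref{master}) is overdetermined. Denote its left-hand sides collectively by $E_{ab}(w)$. The system is quasilinear, with the scalar principal symbol
\[
\sigma_{ab}(\xi)=U_a(\xi)V_b(\xi)-U_b(\xi)V_a(\xi),\qquad
U_a=\p_{a^+}+\sum_p(\p_au_p)D_p,\quad V_a=\p_a.
\]
We evaluate the symbol at $t=0$, where it depends only on the first derivatives of $w$. The common zeros of the $\sigma_{ab}$ are the covectors that annihilate some complex $\alpha$-plane. They form a cone of dimension $N+1$.

Choose linear coordinates $s^0,\dots,s^N,y^1,\dots,y^{d-1}$ on the space of times. The subspace $\Sigma=\{y=0\}$ is \emph{noncharacteristic} if no nonzero complex covector $\sum\eta_i\d y^i$ lies in this cone. A generic $\Sigma$ has this property. For $n=(d,0,\dots,0)$ the subspace $t^1_1=\dots=t^1_{d-1}=0$ has it for all $w$. Indeed, on its conormal covectors the two rows $U_a(\xi)$, $V_a(\xi)$ are $(\eta_1,\dots,\eta_{d-1},0)$ and $(0,\eta_1,\dots,\eta_{d-1})$, which are independent unless $\eta=0$.

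We use the Eagon--Northcott theorem \cite[Theorem A2.10]{Eis} in the following form. Suppose that the minors $\sigma_{ab}$ of a $2\times d$ matrix $(U_a;V_a)$ of linear forms in a polynomial ring $\mathcal S$ generate an ideal $I$ of codimension $d-1$. Then $\mathcal S/I$ has a minimal graded free resolution whose ranks and degrees depend only on $d$. It begins with
\begin{equation}
\mathcal S(-3)^{2\binom d3}\longrightarrow\mathcal S(-2)^{\binom d2}\longrightarrow\mathcal S.
\label{EN}
\end{equation}
The right map is given by the minors. The left map is given by the relations $\sum_{\rm cyc}U_a\sigma_{bc}=0$ and $\sum_{\rm cyc}V_a\sigma_{bc}=0$.

\begin{theorem}
\label{cauchy}
Let $d\geqslant2$. Prescribe arbitrary analytic germs $w|_\Sigma$ and $\p_{y^i}w|_\Sigma$, $1\leqslant i\leqslant d-1$, for which $\Sigma$ is noncharacteristic. Then (\ref{master}) has exactly one analytic solution germ with these data.
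\end{theorem}
\begin{proof}
1. \emph{Uniqueness.} The restrictions of the $\sigma_{ab}$ to the conormal space vanish simultaneously only at $\eta=0$. So the Eagon--Northcott theorem applies both in $\mathbb C[\eta]$ and in $\mathcal S=\mathbb C[\xi]$. In particular, the $\binom d2$ restricted minors are linearly independent, and hence form a basis of the quadratic forms in the $d-1$ variables $\eta$. Near the given data, (\ref{master}) is therefore equivalent to
\begin{equation}
\p_{y^i}\p_{y^j}w=F_{ij}(s,y,\p w,\p_s\p w),\qquad 1\leqslant i\leqslant j\leqslant d-1,
\label{CK}
\end{equation}
with analytic $F_{ij}$. Here $\p w$ stands for all first derivatives. Induction on the number of $y$-derivatives shows that the data determine the Taylor series.

2. \emph{The principal part.} The quotient of $\mathbb C[\eta]$ by the restricted minors has Hilbert series $1+(d-1)\theta$. The two resolutions have the same ranks and degrees, so $\mathcal S/I$ has Hilbert series
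\[
\frac{1+(d-1)\theta}{(1-\theta)^{N+1}}.
\]
The homogeneous polynomial solutions of degree $r$ of $\sigma_{ab}(\p)v=0$ form the dual space of $(\mathcal S/I)_r$. Its dimension is thus equal to that of the space of Cauchy data of homogeneous polynomials of degree $r$. Such a solution is determined by its data, as in step 1, so all these data occur.

Now transpose the degree $r$ part of the exact sequence (\ref{EN}). We find that homogeneous polynomials $e_{ab}=-e_{ba}$ of degree $r-2$ have the form $\sigma_{ab}(\p)v$ whenever
\begin{equation}
\sum_{\rm cyc}U_a|_{t=0}\,e_{bc}=0,\qquad \sum_{\rm cyc}\p_ae_{bc}=0.
\label{syz}
\end{equation}
By the preceding paragraph, $v$ can be chosen with zero Cauchy data. In the real case we take real parts.

3. \emph{A formal solution.} For arbitrary $w$, substitute (\ref{comm}) into the Jacobi identity for $\nabla_a,\nabla_b,\nabla_c$. Expand the result in the operators $\nabla_e$, the fields $Z_p$ and a matrix term. The components along the $Z_p$ and the matrix component say that $\sum_{\rm cyc}X_aE_{bc}$ is a linear combination of undifferentiated components of $E$, with coefficients polynomial in $\l$. Since $E$ does not depend on $\l$, the same holds separately for
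\begin{equation}
\sum_{\rm cyc}U_aE_{bc}\qquad\text{and}\qquad\sum_{\rm cyc}\p_aE_{bc}.
\label{Bianchi}
\end{equation}

Suppose that $w$ has the prescribed data and that $E(w)=O(|t|^{r-2})$, where $r\geqslant2$. For $r=2$ any extension of the data will do. By (\ref{Bianchi}), the part $e$ of $E(w)$ of degree $r-2$ satisfies (\ref{syz}). Step 2, applied to each component, gives a homogeneous $v$ of degree $r$ with zero Cauchy data and $\sigma_{ab}(\p)v=e_{ab}$. Then $w-v$ has the prescribed data, and $E(w-v)=O(|t|^{r-1})$. Induction on $r$ gives a formal solution.

4. \emph{Convergence.} By (\ref{CK}), the formal series $P=\p w$ satisfies for each $i$ an analytic system
\[
\p_{y^i}P=F_i(s,y,P,\p_sP).
\]
It converges on $y=0$. Suppose it converges on $y^i=\dots=y^{d-1}=0$. Its restriction to $y^{i+1}=\dots=y^{d-1}=0$ is then the unique formal solution of a Cauchy--Kovalevskaya problem in $y^i$, and so it converges. After $d-1$ steps $P$ converges, and hence so does $w$.
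\end{proof}

Thus the general analytic solution of (\ref{master}) depends on
\[
d\,(N+1+\dim G)\quad\text{functions of }N+1\text{ variables}.
\]
Of these, $d\dim G$ describe the gauge field on a given background.

Passing to equivalence classes does not affect this count. Every local form with $w(0)=0$ is produced by the proof of Theorem \ref{main} from its own wave functions. Once the point $\l=\infty$ over $o$ is chosen, two sets of first integrals differ by $z\to F(z)$, $\Phi\to\Phi R(z)$. The proof uses only finitely many Taylor coefficients of $F$ and $R$ along a hypersurface, and these are functions of $N$ variables.

For trivial $G$ we recover the numbers $4$ and $6$ of \cite{DFK15} and the numbers $9$ and $12$ of \cite{FK25}. Half-flat structures of type $(2,N)$ depend on $N(N+1)$ functions of $N+1$ variables, and instantons on them depend on $N\dim G$ such functions. For torsion-free structures, counts of this kind have also been obtained by Cartan--K\"ahler theory \cite{Bry}.

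\subsection*{Completeness of the dressing scheme}
From now on everything is holomorphic. The dressing scheme of \cite{LVB21} consists of the Riemann--Hilbert problems
\begin{equation}
\Psi_\In=F(\Psi_\Out),\qquad \Phi_\In=\Phi_\Out R(\Psi_\Out),\qquad |\l|=\rho,
\label{RH}
\end{equation}
for $\Psi=(\Psi^0,\dots,\Psi^N)$ and $\Phi$. The inner functions are holomorphic in the disc. The outer ones are holomorphic outside it and have the form (\ref{Psi}), (\ref{Phi}). A rescaling of $\l$ and of the times makes $\rho=1$.

\begin{prop}
\label{dressing}
Let $w$ be a holomorphic solution germ of (\ref{master}) with $w(0)=0$. For every large $\rho$ there are a biholomorphism $F$ and a $G$-valued function $R$, defined near the circle $\Gamma=\{|\l|=\rho,\ x=0\}\subset\mathbb C^{N+1}$, with the following property. For small $t$, problem (\ref{RH}) has a unique solution with $\Psi$ close to $(\l,0)$ and $\Phi$ close to $1$, and this solution gives $w$. The same data extend $w$ to any finite number of higher times.
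\end{prop}
\begin{proof}
Let $\Psi_\Out$, $\Phi_\Out$ be the wave functions of Propositions \ref{wave} and \ref{matrixwave}. At $t=0$ they equal $(\l,0)$ and $1$. Choose $\rho$ so that they are holomorphic, and the matrix $Z\Psi_\Out=(Z_q\Psi^p_\Out)$ is invertible, for $\rho/2<|\l|<\infty$ and small $t$.

Let $\Lambda$ be the subspace $t^k_i=0$, $i\geqslant1$, with coordinates $(\l,x)$. The $Z_p$ are its coordinate fields, so the $X_a$ are transverse to it. For $|\l|\leqslant2\rho$ and small $t$, the Frobenius theorem gives wave functions with $\Psi_\In=(\l,x)$ and $\Phi_\In=1$ on $\Lambda$.

The map $H=\Psi_\Out|_\Lambda$ is the identity on $\Gamma$ and has invertible differential there. So it is biholomorphic near $\Gamma$. Put
\[
F=H^{-1},\qquad R=(\Phi_\Out|_\Lambda\circ F)^{-1}.
\]
The two sides of each equation in (\ref{RH}) solve the same linear equations and agree on $\Lambda$. Hence (\ref{RH}) holds.

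For uniqueness, work in the Banach algebra of Laurent series with $\sum_j(1+|j|)|c_j|\rho^j<\infty$. Write $\Psi_\Out=T+\chi$, where $\chi$ contains only negative powers. The first problem in (\ref{RH}) is $(F(T+\chi))_-=0$. Its linearisation at $t=0$, $\chi=0$ is multiplication by $H'(\l,0)^{-1}$. This matrix is holomorphic and invertible outside the circle, including infinity, so the linearisation is an automorphism of the space of negative series. The implicit function theorem gives a unique small solution, holomorphic in $t$. Then $R(\Psi_\Out)$ is close to $1$ and has a unique normalised factorisation close to $1$.

This argument also applies when finitely many higher times are added to $T$. Define $w$ and the $X_a$ for the larger truncation from the solution of (\ref{RH}). The column $(Z\Psi)^{-1}X_a\Psi$ is the same on both sides of the circle. It is therefore entire, and it vanishes by (\ref{key}). Then $(X_a\Phi)\Phi^{-1}$ is entire as well, and equals $-\p_a\phi$. By (\ref{comm}), the extended $w$ satisfies (\ref{master}).
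\end{proof}

\subsection*{Abelian case and Penrose formula}
For $G=\mathbb C^*$ the matrix equations become the linear system $Q_{ab}\phi=0$. Solutions of such equations were constructed in \cite{LVB21,LVB24} by the formula
\begin{equation}
\phi=-\frac1{2\pi i}\oint_{|\l|=\rho}r(\Psi^0,\dots,\Psi^N)\,\d\l,
\label{Penrose}
\end{equation}
where $r$ is holomorphic near $\Gamma$. We can now determine its range and its kernel.

\begin{prop}
On any holomorphic background (\ref{basic}), normalised by $u(0)=0$, the holomorphic solution germs of $Q_{ab}\phi=0$ are exactly the functions (\ref{Penrose}) with $\rho$ sufficiently large. The integral vanishes identically if and only if $r(\Psi)=\psi_\In-\psi_\Out$, where $\psi_\In$, $\psi_\Out$ are wave functions of the $X_a$, holomorphic inside and outside the circle respectively, and $\psi_\Out=O(\l^{-2})$.
\end{prop}
\begin{proof}
Split the Laurent series as $r(\Psi)=\psi_\In-\psi_\Out$ with $\psi_\Out=O(\l^{-1})$. Then $\psi_\Out=\phi\l^{-1}+O(\l^{-2})$, where $\phi$ is the integral (\ref{Penrose}). The function $X_a\psi_\In=X_a\psi_\Out$ is entire, so it equals $-\p_a\phi$. Thus $\nabla_a\exp\psi_\Out=0$, and (\ref{comm}) gives $Q_{ab}\phi=0$. If $\phi=0$, both parts are wave functions and $\psi_\Out=O(\l^{-2})$. Conversely, a splitting with $\psi_\Out=O(\l^{-2})$ makes the integral vanish.

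It remains to show that every solution occurs. The constant $c$ is obtained from $r=-c/\Psi^0$, so we may assume $\phi(0)=0$. Apply Proposition \ref{dressing} and put $r=\ln R$, which is well defined because $R=1$ on $\Gamma$. Then $r(\Psi)=\ln\Phi_\In-\ln\Phi_\Out$ and $\ln\Phi_\Out=\phi\l^{-1}+O(\l^{-2})$. Integration over the circle gives (\ref{Penrose}).
\end{proof}

\end{document}
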